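\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\fm}{{\mathfrak{m}}}
\newcommand{\sG}{{\mathcal{G}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title[Convergent normal forms for CR singular Levi-flats]{Convergent normal forms for nondegenerate CR singular Levi-flat submanifolds in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study real-analytic Levi-flat submanifolds $w=\bar z_1z_2+\bar z_1^2+O(3)$ of $\C^{n+1}$, for which Gong and Lebl found a formal normal form when $n=2$. To each such submanifold we attach a holomorphic function germ in $n-2$ variables. When its Milnor number is finite, which fails only in infinite codimension, we find a complete convergent normal form and show that formal equivalence implies biholomorphic equivalence. For $n\geq3$ the generic submanifold is equivalent to a single algebraic model. The quadric is determined by its formal class in every dimension. The finiteness hypothesis cannot be dropped: for every $n\geq3$ there are real-algebraic examples that are formally but not biholomorphically equivalent.
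\end{abstract}

\maketitle

\section{Introduction}

Let $M\subset\C^{n+1}$ be a germ of a real-analytic submanifold of real codimension two with a CR singularity at the origin. The equivalence problem for $M$ has two parts. One looks for a normal form under formal changes of coordinates, and one asks whether it can be reached by a biholomorphic map.

For surfaces in $\C^2$ the subject began with Bishop~\cite{Bi}. Moser and Webster~\cite{MW} found a convergent normal form at elliptic points with nonzero Bishop invariant. Vanishing Bishop invariant was treated by Moser~\cite{Mo} and Huang--Yin~\cite{HY}. At hyperbolic points formal equivalence need not imply biholomorphic equivalence, as Gong~\cite{Go} showed. Functional moduli of \'Ecalle--Voronin type appear at CR singularities in the work of Ahern--Gong~\cite{AG} and Klime\v{s}--Stolovitch~\cite{KS}. In higher dimension, Huang and Yin~\cite{HY2} proved that a submanifold formally equivalent to $w=|z|^2$ is biholomorphic to it. See \cite{GS} for a recent survey.

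Gong and Lebl~\cite{GL} studied the case where $n\geq2$ and $M$ is Levi-flat at its CR points; see also \cite{LMSSZ}. They classified the quadratic parts and singled out as nondegenerate the submanifolds
\begin{equation}\label{eq:C1}
w=\bar z_1z_2+\bar z_1^2+r(z,\bar z),\qquad r=O(3).
\end{equation}
We call a real-analytic Levi-flat germ \eqref{eq:C1} a \emph{type C.1 submanifold}. They proved that such an $M$ is biholomorphic to the quadric $r=0$ when $r$ is independent of $\bar z_2,\dots,\bar z_n$. In $\C^3$ they constructed a formal normal form \cite[Theorem 1.4]{GL}. Convergence was left open, even for submanifolds formally equivalent to the quadric.

We treat all dimensions. Put $m=n-2$, use coordinates $(u,v,s,t)\in\C^3\times\C^m$, and write $x=(u,v,s)$. For a holomorphic germ $h(x,t)$ with $h(0)=0$, define
\begin{equation}\label{eq:Mh}
M_h\colon\quad s=\left(\frac{\bar u-v+(u-\bar v)\bar h}{1-|h|^2}\right)^2 .
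\end{equation}
Thus $M_0$ is the quadric, with $z_1=u$, $z_2=-2v$, $w=s-v^2$. We call $f(t)=h(0,t)$ the \emph{period germ}. Its Milnor number is
\[
\mu=\dim_\C\C[[t]]/(\partial f),\qquad (\partial f)=(f_{t_1},\dots,f_{t_m}).
\]
When $n=2$ there are no $t$ variables and $\mu=1$.

\begin{thm}\label{thm:model}
The type C.1 submanifolds of $\C^{n+1}$, $n\geq2$, are, up to biholomorphism, exactly the $M_h$. The period germ is determined by $M$ up to a change of the coordinates $t$ and a constant factor of modulus one, and $\mu=\mu(M)$ is a formal invariant. For $M$ given by \eqref{eq:C1}, the following are equivalent:
\begin{enumerate}[(i)]
\item $r_{z_1\bar z_1\bar z_j}(0)\neq0$ for some $j\geq3$;
\item $\mu(M)=0$;
\item $M$ is biholomorphically equivalent to $M_{t_1}$.
\end{enumerate}
\end{thm}

So for $n\geq3$ the generic submanifold has no invariants at all. Our main result handles every other finite value of $\mu$. The detailed statement is Theorem~\ref{thm:nf}.

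\begin{thm}\label{thm:main}
Let $M\subset\C^{n+1}$, $n\geq2$, be a type C.1 submanifold with $1\leq\mu<\infty$. For a suitable representative $f$ of its period germ and a suitable basis $e_1,\dots,e_\mu$ of $\C\{t\}/(\partial f)$, $M$ is biholomorphically equivalent to $M_h$ with
\[
h=f(t)+\sum_{j=1}^\mu a_j(u,v,s)e_j(t).
\]
The holomorphic germs $a_j$ vanish at $0$ and are subject only to the conditions (N1) and (N2) of \S\ref{sec:nf}. This normal form is unique, also under formal maps, up to the choice of a number $c\in\C^*$ and finitely many further choices. Every formal normal form of $M$ converges and is attained by a biholomorphic map.
\end{thm}

The invariants therefore consist of $\mu$ functions of three variables. The quadric has $\mu=\infty$ when $n\geq3$, but we can include it in the next statement.

\begin{thm}\label{thm:approx}
Let $M,M'\subset\C^{n+1}$, $n\geq2$, be type C.1 submanifolds. Suppose that $\mu(M)<\infty$ or that $M$ is the quadric. Then every formal equivalence from $M$ to $M'$ agrees to any prescribed order with a biholomorphic equivalence.
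\end{thm}

In particular, the question of Gong and Lebl about the quadric has a positive answer in every dimension. Our normalization differs from theirs, and we make no claim about the convergence of their particular normal form in the remaining cases.

Germs with a nonisolated critical point form a set of infinite codimension, so the condition $\mu<\infty$ is mild. Without it a complete formal normal form still exists (Proposition~\ref{prop:formal}), but no such normal form can always be reached by a biholomorphic map.

\begin{thm}\label{thm:div}
For every $n\geq3$ there are two real-algebraic type C.1 submanifolds of $\C^{n+1}$ that are formally but not biholomorphically equivalent. Their formal class contains a continuum of biholomorphic classes. They can be chosen with period germ $t_2^2+\dots+t_m^2$, or else so as to agree with the quadric to any prescribed order.
\end{thm}

Hence \emph{formal and biholomorphic equivalence coincide for all type C.1 submanifolds of $\C^{n+1}$ if and only if $n=2$}. In $\C^4$ the only period germ with $\mu=\infty$ is $f=0$. There the two equivalences coincide for all submanifolds with a given period germ if and only if its Milnor number is finite. For $n\geq4$ we do not decide whether every germ with $\mu=\infty$ occurs in a counterexample.

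The starting point is the use of a deck involution, as in \cite{MW} and \cite{GL}. Through a general point of $\C^{n+1}$ pass two complexified leaves of $M$. This gives a map from $\C^{n+1}$ to the Hilbert scheme of pairs of points in the complexified leaf space, and the map determines $M$. We normalize it using versal unfoldings and a Beltrami equation on the leaf space.

\section{Invariants of type C.1 submanifolds}\label{sec:inv}

All maps are germs fixing the origin. Given $h$, consider on $\C^{n+1}$, with coordinates $(u,v,\eta,t)$, the map and the functions
\[
\pi(u,v,\eta,t)=(u,v,\eta^2,t),\qquad z=u+\eta\,h\circ\pi,\qquad \zeta=v+\eta .
\]
Then $(z,\zeta,v,t)$ are also coordinates, so $\widetilde M_h=\{\zeta=\bar z\}$ is a copy of $\R^2\times\C^{n-1}$. Its leaves are the level sets of $z$. Its equation is
\[
\eta=\bar u-v+\bar\eta\bar h ,
\]
so it is a graph $\eta=\bar u-v+O(2)$ over $(u,v,t)$, and $\pi$ embeds it. Eliminating $\bar\eta$ by the conjugate equation, we see that $\pi(\widetilde M_h)=M_h$. Since $\pi$ is locally biholomorphic where $\eta\neq0$, $M_h$ is a type C.1 submanifold. The same construction defines a formal submanifold when $h$ is formal.

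At a point with $u=v=\eta=0$ we have $du-f(t)\,dv=dz-f(t)\,d\zeta$. Thus $f(t)$ records the complex structure that the complex hyperplane $T_{(0,t)}M_h$ induces on the tangent plane to the leaf space. This explains the name period germ.

\begin{prop}\label{prop:exist}
Every type C.1 submanifold \eqref{eq:C1} is biholomorphic to some $M_h$ with
\[
r_{z_1\bar z_1\bar z_{j+2}}(0)=2\,\overline{h_{t_j}(0)},\qquad j=1,\dots,m.
\]
\end{prop}

\begin{proof}
By \cite[Theorem 1.2]{GL}, there is a real-analytic CR map $\varphi$ from $(\R^2\times\C^{n-1},0)$ to $\C^{n+1}$ that is a diffeomorphism onto $M$. It extends holomorphically to $(\C^2\times\C^{n-1},0)$. Let $l_j$ be the linear part of $\varphi_j$. On $\R^2\times\C^{n-1}$ the quadratic part of $\varphi_{n+1}$ is $\bar l_1(l_2+\bar l_1)$. This product of two nonzero linear forms does not involve the conjugates of the variables in $\C^{n-1}$, so neither does $\bar l_1$. Hence $l_1$ depends only on the variables in $\R^2$, and it is an isomorphism $\R^2\to\C$.

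Let $z,\zeta$ be the complex linear extensions of $l_1,\bar l_1$ to $\C^2$. Use $\xi=\varphi_2$ and $t=(\varphi_3,\dots,\varphi_n)$ as the remaining coordinates. Then $M$ is the image of $\{\zeta=\bar z\}$ under
\[
\varphi=(z+P,\ \xi,\ t,\ \zeta\xi+\zeta^2+Q),\qquad P=O(2),\quad Q=O(3).
\]
Write $z_1=z+P$. The Morse lemma with parameters gives
\[
\varphi_{n+1}=\eta_0^2+k(z_1,\xi,t),\qquad \eta_0=\zeta+\xi/2+O(2).
\]
In the coordinates $(z_1,\xi,t,\eta_0)$, the pullbacks of holomorphic functions by $\varphi$ are exactly the functions even in $\eta_0$. Split $\zeta=v+\eta$ into its even and odd parts. Then $\eta/\eta_0$ is an even unit with value $1$ at $0$, so $z=u+\eta h$ with $u$ and $h$ even. From $z=z_1-P$ we get $h(0)=0$ and $h_{t_j}(0)=-P_{\zeta t_j}(0)$.

As $u=z_1+O(2)$ and $v=-\xi/2+O(2)$, the even functions $u,v,s=\eta^2,t$ are coordinates on the target. In these coordinates $\varphi=\pi$ and $M=M_h$. Finally,
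\[
r=Q-(\xi+2\bar z)\overline P+O(4)
\]
on $\{\zeta=\bar z\}$, and the coefficient of $z\bar z\bar t_j$ on the right is $-2\overline{P_{\zeta t_j}(0)}$.
\end{proof}

We now describe the equivalences between the $M_h$. The description is valid in both the convergent and the formal category. Let $\sG$ be the group of maps
\[
g(z,\zeta)=(g_1,g_2),\qquad g_1=cz+O(2),\quad c\in\C^*,\qquad g_2(z,\zeta)=\bar g_1(\zeta,z),
\]
where the bar conjugates the coefficients. They preserve the plane $\zeta=\bar z$. Regard $(u,v,s,y)\in\C^4$ as the unordered pair of points $(u\pm\eta y,v\pm\eta)$, where $\eta^2=s$. This is a chart of the Hilbert scheme of two points of $\C^2$, although we only need the following formulas. Define $U,V,H,Y$ by
\begin{equation}\label{eq:gstar}
g(u\pm\eta y,v\pm\eta)=(U\pm HY,V\pm H).
\end{equation}
Here $H=\eta\rho$ with $\rho(0)=\bar c$, and $U,V,\rho,Y$ are power series in $(u,v,s,y)$. Set
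\[
S=s\rho^2,\qquad X=(U,V,S),\qquad g_*(x,y)=(X,Y).
\]
This is an action of $\sG$ on $(\C^4,0)$. On $s=0$ we have
\begin{equation}\label{eq:mobius}
(U,V)=g(u,v),\qquad Y=\frac{g_{1,z}\,y+g_{1,\zeta}}{g_{2,z}\,y+g_{2,\zeta}},
\end{equation}
with the derivatives taken at $(u,v)$. In particular $X(0,y)=0$ and $Y(0,y)=(c/\bar c)y$. The matrix $\partial_xX(0)$ is triangular with diagonal $c,\bar c,\bar c^2$.

Put $\Psi_h(x,t)=(x,h(x,t))$.

\begin{prop}\label{prop:equiv}
An invertible map $F$ takes $M_h$ to $M_{h'}$ if and only if
\begin{equation}\label{eq:equiv}
\Psi_{h'}\circ F=g_*\circ\Psi_h
\end{equation}
for some $g\in\sG$.
\end{prop}

\begin{proof}
Let $z',\zeta'$ be the functions $z,\zeta$ attached to $h'$. If \eqref{eq:equiv} holds, lift $F$ to a map $\widetilde F$ with $\pi\circ\widetilde F=F\circ\pi$ by taking $\eta\,\rho\circ\Psi_h\circ\pi$ as its $\eta$ component. By \eqref{eq:gstar},
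\begin{equation}\label{eq:lift}
(z',\zeta')\circ\widetilde F=g(z,\zeta).
\end{equation}
So $\widetilde F$ takes $\widetilde M_h$ to $\widetilde M_{h'}$, and $F$ takes $M_h$ to $M_{h'}$.

Conversely, an equivalence $F$ induces a real diffeomorphism $G\colon\widetilde M_h\to\widetilde M_{h'}$ with $\pi\circ G=F\circ\pi$. A series on $\widetilde M_h$ in the coordinates $z,v,t$ and their conjugates is CR if it is independent of $\bar v,\bar t$. It is then the restriction of a unique series in $(z,\zeta,v,t)$. The $u,v,t$ components of $G$ are CR. The square of its nonzero $\eta$ component is CR, so by differentiation that component is CR too. Hence $G$ extends to a holomorphic $\widetilde F$ with $\pi\circ\widetilde F=F\circ\pi$. The same argument for $F^{-1}$ shows that $\widetilde F$ is invertible.

Both $z'\circ G$ and its conjugate $\zeta'\circ G$ are CR, so they depend only on $z,\bar z$. This gives \eqref{eq:lift} with an invertible $g$ preserving $\zeta=\bar z$. The $u,v,t$ components of $\widetilde F$ are even in $\eta$. Its $\eta$ component has even square, so it is even or odd, and invertibility makes it odd. Differentiating the first component of \eqref{eq:lift} in $\eta$ at $0$ gives $g_{1,\zeta}(0)=0$, so $g\in\sG$. The even and odd parts of \eqref{eq:lift} now give \eqref{eq:equiv}.
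\end{proof}

By \eqref{eq:mobius}, $F$ determines $g$. We call $g$ the \emph{leaf map} of $F$, and $c$ its \emph{multiplier}. For any $g\in\sG$, the map $F_g(x,t)=(X(x,h(x,t)),t)$ is an equivalence from $M_h$ to $M_{g\cdot h}$, where
\[
g\cdot h=Y\circ\Psi_h\circ F_g^{-1}.
\]
It fixes $\{x=0\}$ pointwise, and $(g\cdot h)(0,t)=(c/\bar c)h(0,t)$. By Proposition~\ref{prop:equiv}, the equivalences from $M_h$ to $M_{h'}$ are exactly the maps
\begin{equation}\label{eq:factor}
F=R\circ F_g,\qquad R(x,t)=(x,T(x,t))\ \text{invertible},\qquad h'\circ R=g\cdot h .
\end{equation}
We call $(c,\partial_tT(0))\in\C^*\times GL_m(\C)$ the \emph{initial value} of $F$. Its second entry is the linear part of $F$ on $\{x=0\}$, so initial values multiply under composition. We call $F$ \emph{special} if its initial value is $(1,I)$. Maps tangent to the identity are special.

\begin{proof}[Proof of Theorem~\ref{thm:model}]
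The first statement has been proved. Setting $x=0$ in \eqref{eq:factor} gives
\begin{equation}\label{eq:period}
h'(0,T(0,t))=(c/\bar c)\,h(0,t),
\end{equation}
which proves the invariance statements. Proposition~\ref{prop:exist} shows that (i) and (ii) are equivalent. If $\mu=0$, there is an invertible $R=(x,T)$ with $T_1=h$, and it takes $M_h$ to $M_{t_1}$. Finally, $\mu(M_{t_1})=0$.
\end{proof}

\section{Unfoldings of the period germ}

From now until the end of \S\ref{sec:nf}, fix $f\in\C\{t\}$ with $f(0)=0$ and $1\leq\mu<\infty$. Fix germs $e_1=1,e_2,\dots,e_\mu$ representing a basis of $\C\{t\}/(\partial f)$. By Saito's theorem~\cite{Sa}, if $f\in(\partial f)$ then $f$ is a weighted homogeneous polynomial in suitable coordinates. We may therefore assume that one of the following holds.
\begin{enumerate}[(a)]
\item There are positive weights $q_i$ with $f(\lambda^qt)=\lambda f(t)$, where $\lambda^qt=(\lambda^{q_i}t_i)_i$, and the $e_j$ are monomials. We write $1-\omega_j$ for the weight of $e_j$. This includes $m=0$.
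\item $f\notin(\partial f)$ and $e_2=f$.
\end{enumerate}
For a vector $a(x)$ of series vanishing at $0$, write $f_a=f(t)+\sum a_j(x)e_j(t)$.

The first part of the next lemma is the versality theorem. For statements related to the second part, and to Lemma~\ref{lem:finite}, see \cite[Chapter 13]{He}. We need uniqueness modulo an ideal, so we give a proof.

\begin{lemma}\label{lem:unfold}
Let $h$ be a formal series with $h(0,t)=f(t)$.
\begin{enumerate}[(i)]
\item We can write $h=f_a(x,T(x,t))$ with $T(0,t)=t$. If $h$ converges, $a$ and $T$ can be chosen convergent.
\item Let $J\subset\C[[x]]$ be a proper ideal. Suppose that also $h\equiv f_b(x,T'(x,t))$ modulo $J$, with $T'(0)=0$ and $\partial_tT'(0)=I$. Then $a\equiv b$ modulo $J$.
\end{enumerate}
In particular $a$ is determined by $h$. We denote it by $a[h]$.
\end{lemma}

\begin{proof}
For the convergent case of (i) see \cite[\S8]{AGV}. The formal case follows by induction on the degree in $x$, since the $e_j$ span $\C[[t]]/(\partial f)$.

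For (ii) we may assume $h=f_a$. Let $A=\C[[x]]/J$, with maximal ideal $\fm$. The substitution $t\mapsto T'$ is an $A$-algebra automorphism $\Phi$ of $A[[t]]$ with $\Phi f_b=f_a$. It is unipotent on every finite jet space, so $\Phi=\exp D$ for the derivation $D=\log\Phi=\sum D_i\partial_{t_i}$.

Suppose that $a\equiv b$ modulo $\fm^k$, as is true for $k=1$. Then $\Phi f_b\equiv f_b$, and so $Df_b\equiv0$, modulo $\fm^k$. The series $\partial_{t_i}f_b$ are a system of parameters of the Cohen--Macaulay ring $(A/\fm^k)[[t]]$. They are thus a regular sequence, and their relations are generated by the trivial ones. Hence, modulo $\fm^k$,
\[
D\equiv D'=\sum_{i,j}c_{ij}(\partial_{t_j}f_b)\,\partial_{t_i},\qquad c_{ij}=-c_{ji}\in A[[t]].
\]
Since $D'\equiv D$ modulo $\fm$, the derivation $D'$ is also nilpotent on finite jets. As $D'f_b=0$, the automorphism $\Phi\exp(-D')$ takes $f_b$ to $f_a$. It is a substitution $t\mapsto t+\varepsilon$ with $\varepsilon\equiv0$ modulo $\fm^k$. Taylor's formula gives
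\[
\sum_j(a_j-b_j)e_j\equiv\sum_i\varepsilon_if_{t_i}\pmod{\fm^{k+1}}.
\]
The $e_j$ are independent modulo $(\partial f)$, so $a\equiv b$ modulo $\fm^{k+1}$. The lemma follows by induction.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $\Gamma\subset GL_m(\C)$ be the group of linear parts of the invertible maps $T_0(t)$ with $f\circ T_0\equiv f$ modulo $(t)^{\mu+2}$. It has a subgroup $\Gamma^0$ of finite index with the following property. For every $L\in\Gamma^0$ and every $h$ with $h(0,t)=f(t)$, some automorphism of $M_h$ has trivial leaf map and initial value $(1,L)$.
\end{lemma}

\begin{proof}
The group $\Gamma$ is the image of a complex algebraic group of jets, so it is algebraic. Let $\Gamma^0$ be its identity component. An element of its Lie algebra is the linear part of a vector field $D$ vanishing at $0$ with $Df\in(t)^{\mu+2}\subset(t)^2(\partial f)$. Changing $D$ by terms of order at least two, we get $Df=0$. Then $D=\sum c_{ij}(t)f_{t_j}\partial_{t_i}$ with $c_{ij}=-c_{ji}$.

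The vector field $\sum c_{ij}(0)h_{t_j}\partial_{t_i}$ vanishes at $0$ and annihilates $x$ and $h$. On $\{x=0\}$ it has the same linear part as $D$. Compositions of the flows of such fields give the required automorphisms.
\end{proof}

\section{A conformal structure on the leaf space}

Suppose that $h(0,t)=f(t)$, and put $h^0=h|_{s=0}$. The complete intersection
\[
\C[[u,v,t]]/(h^0_{t_1},\dots,h^0_{t_m})
\]
is a free $\C[[u,v]]$-module with basis $e_1,\dots,e_\mu$. The same holds with convergent series when $h$ converges. Let $W(u,v)$ be the matrix of multiplication by $h^0$, and put $\tr h=\Tr W$. For convergent $h$ this is the sum of the critical values of $t\mapsto h(u,v,0,t)$ at the critical points near $0$, counted with multiplicity.

We call $h$ \emph{balanced} if $\tr h=0$. A substitution $R=(x,T)$ does not change $\tr h$. We call $g\in\sG$ \emph{conformal} if $g=(\phi(z),\psi(\zeta))$, in which case $\psi=\bar\phi$.

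\begin{lemma}\label{lem:balance}
There is $g\in\sG$ with multiplier $1$ such that $g\cdot h$ is balanced, and $g$ can be chosen convergent if $h$ converges. If $h$ is balanced and $g$ is formal with multiplier $1$, then $g\cdot h$ is balanced if and only if $g$ is conformal.
\end{lemma}

\begin{proof}
Put $\beta=g_{1,\zeta}/g_{1,z}$ and $\beta^*=g_{2,z}/g_{2,\zeta}$, so that $\beta^*(u,v)=\bar\beta(v,u)$. By \eqref{eq:mobius},
\[
(g\cdot h)\bigl(g(u,v),0,t\bigr)=\frac{g_{1,z}}{g_{2,\zeta}}\cdot\frac{h^0+\beta}{1+\beta^*h^0}.
\]
The $t$-derivatives of the right side generate the same ideal as those of $h^0$. A series in $(u,v)$ is zero if its restriction to $v=\bar u$ is zero. So $g\cdot h$ is balanced if and only if
\begin{equation}\label{eq:bary}
\Tr\bigl[(W+\beta)(1+\bar\beta W)^{-1}\bigr]=0\qquad\text{on }v=\bar u .
\end{equation}
Since $W(0)$ is nilpotent, the left side equals $\mu\beta$ when $u=0$. By the implicit function theorem, \eqref{eq:bary} has exactly one formal solution $\beta(u,\bar u)$ vanishing at $0$, and it converges if $h$ does. The Cauchy--Kovalevskaya theorem solves
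\[
g_{1,\zeta}=\beta(z,\zeta)\,g_{1,z},\qquad g_1(z,0)=z ,
\]
and the solution is $z+O(2)$. This proves the first claim. If $h$ is balanced, the solution of \eqref{eq:bary} is $\beta=0$, which proves the second.
\end{proof}

Equation \eqref{eq:bary} is the conformal barycenter equation of Douady and Earle~\cite{DE}, here applied to the critical values.

\section{Normal form for finite Milnor number}\label{sec:nf}

It remains to choose a conformal coordinate on the leaf space. For a conformal $g=(\phi,\psi)$, formula \eqref{eq:gstar} gives
\begin{equation}\label{eq:conformal}
Y=\Lambda y,\qquad \Lambda\equiv\frac{\phi'(u)}{\psi'(v)},\quad \rho\equiv\psi'(v),\quad (U,V)\equiv(\phi(u),\psi(v))\pmod s ,
\end{equation}
for a unit $\Lambda(x,y)$. Powers of a unit with value $1$ at the origin are taken with value $1$.

We call $f_a$ \emph{exceptional} if we are in case (a) and $a=0$. To every other $f_a$ we attach a nonzero series $B(u,v)$ and two exponents $\alpha,\gamma$.
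\begin{itemize}
\item In case (a), write $a=s^kb(u,v)+O(s^{k+1})$ with $k\geq0$ and $b\neq0$. Let $j$ be the first index with $b_j\neq0$. Put $B=b_j$, $\alpha=-\omega_j$, $\gamma=2k+\omega_j$.
\item In case (b), put $B=1+a_2(u,v,0)$, $\alpha=-1$, $\gamma=1$.
\end{itemize}

\begin{lemma}\label{lem:tensor}
Let $g=(\phi,\psi)$ be conformal with multiplier $1$, and let $\tilde a=a[g\cdot f_a]$. If $f_a$ is exceptional, so is $f_{\tilde a}$. Otherwise $f_{\tilde a}$ is not exceptional, has the same exponents, and its series $\widetilde B$ satisfies
\begin{equation}\label{eq:tensor}
\widetilde B\bigl(\phi(u),\psi(v)\bigr)\,\phi'(u)^\alpha\,\psi'(v)^\gamma=B(u,v).
\end{equation}
\end{lemma}

\begin{proof}
In case (a), evaluate $X$ and $\Lambda$ at $y=f_a(x,t)$ and put $F=(X,\Lambda^qt)$. This map is invertible and fixes $\{x=0\}$ pointwise. It is a special equivalence with leaf map $g$ from $M_{f_a}$ to $M_{\tilde h}$, where
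\[
\tilde h\circ F=\Lambda f_a=f(\Lambda^qt)+\sum_i\Lambda^{\omega_i}a_i\,e_i(\Lambda^qt).
\]
If $a=0$, then $\tilde h=f$, so $\tilde a=0$. Otherwise define $\tilde b$ by
\[
\psi'(v)^{2k}\,\tilde b_i\bigl(\phi(u),\psi(v)\bigr)=\bigl(\phi'(u)/\psi'(v)\bigr)^{\omega_i}b_i(u,v).
\]
By \eqref{eq:conformal}, $\Lambda^{\omega_i}a_i\equiv S^k\tilde b_i(U,V)$ modulo $s^{k+1}$. Hence $\tilde h\equiv f_{s^k\tilde b}$ modulo $s^{k+1}$. By \eqref{eq:factor} and Lemma~\ref{lem:unfold}(ii), $\tilde a\equiv s^k\tilde b$ modulo $s^{k+1}$, which gives the claim.

In case (b), put $\lambda=\phi'(u)/\psi'(v)$. Then $(g\cdot f_a)(\phi(u),\psi(v),0,t)=\lambda f_a(u,v,0,t)$. Since $e_2=f$, we have $\lambda f_a=f_{a'}$ with $1+a_2'=\lambda(1+a_2)$ and $a_i'=\lambda a_i$ for $i\neq2$. Apply Lemma~\ref{lem:unfold}(ii) with $J=(s)$.
\end{proof}

We next extract from $B$ a series $E$ in one variable. Write
\[
B=u^{p_1}\bigl(E_1(v)+O(u)\bigr)=v^{p_2}\bigl(E_2(u)+O(v)\bigr),\qquad E_1,E_2\neq0 .
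\]
If $\gamma>0$, or if $\gamma=0$ and $E_1(0)=0$, put $(E,\delta)=(E_1,\gamma)$. Otherwise put $(E,\delta)=(E_2,\alpha)$. Then
\begin{equation}\label{eq:nonres}
\delta>0,\qquad\text{or}\qquad\delta=0\ \text{ and }\ E(0)=0 .
\end{equation}
Indeed, the second choice occurs only in case (a) with $\gamma\leq0$, and then $\alpha=2k-\gamma\geq0$. If $\alpha=0$, then $k=\gamma=0$ and $E_1(0)\neq0$. So $p_2=0$ and $E_2(0)=a_j(0)=0$.

By \eqref{eq:tensor}, the same choice is made for $B$ and $\widetilde B$, and
\begin{equation}\label{eq:edge}
(\widetilde E\circ\chi)\,(\chi')^\delta=E,
\end{equation}
where $\chi=\psi$ for the first choice and $\chi=\phi$ for the second.

\begin{lemma}\label{lem:edge}
Let $E(\tau)=C\tau^d+O(d+1)$, $C\neq0$, satisfy \eqref{eq:nonres}. There is exactly one formal $\chi=\tau+O(2)$ with $C\chi^d(\chi')^\delta=E$. It converges if $E$ does.
\end{lemma}

\begin{proof}
Put $E_0=E/(C\tau^d)$. If $\delta=0$, then $d>0$ and $\chi=\tau E_0^{1/d}$. If $\delta>0$, put $\sigma=1+d/\delta$ and $Z=(\chi/\tau)^\sigma$. The equation becomes $Z+\tau Z'/\sigma=E_0^{1/\delta}$. If the right side is $\sum\epsilon_i\tau^i$, the only solution is $Z=\sum\frac{\sigma}{\sigma+i}\epsilon_i\tau^i$.
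\end{proof}

A formal or convergent series $h=f_a$ is a \emph{normal form} (over $f$) if
\begin{enumerate}
\item[(N1)] $h$ is balanced;
\item[(N2)] $E$ is a monomial, or $h$ is exceptional.
\end{enumerate}
Since $e_1=1$, the trace $\tr f_a$ is the sum of $\mu a_1$ and a holomorphic function of $a_2,\dots,a_\mu$, evaluated on $s=0$. So (N1) just prescribes $a_1(u,v,0)$ in terms of the other coefficients. In case (b), condition (N2) reads $a_2(0,v,0)=0$.

We will use Artin's theorem~\cite{Ar}: a formal solution, vanishing at $0$, of a system of holomorphic equations agrees to any given order with a convergent solution.

\begin{thm}\label{thm:nf}
Let $h$ be convergent with $h(0,t)=f(t)$.
\begin{enumerate}[(i)]
\item A special biholomorphic map takes $M_h$ to a normal form.
\item Two formal normal forms related by a special formal equivalence are equal. Unless they are exceptional, the leaf map of the equivalence is the identity.
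\item Suppose a formal equivalence $\widehat F$ takes $M_h$ to a formal normal form $M_{h'}$. Then $h'$ converges, and a biholomorphic map with the same initial value takes $M_h$ to $M_{h'}$. Unless $h'$ is exceptional, the leaf map of $\widehat F$ converges.
\item For each $c\in\C^*$, equivalences with multiplier $c$ take $M_h$ to at most $[\Gamma:\Gamma^0]$ different normal forms.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By Lemmas~\ref{lem:balance} and~\ref{lem:unfold}, a special biholomorphic map makes $h$ balanced and of the form $f_a$. If $f_a$ is exceptional, we are done. Otherwise Lemma~\ref{lem:edge} gives a convergent $\chi$. Together with its conjugate it defines a conformal $g$ with multiplier $1$. Let $\tilde a=a[g\cdot f_a]$. Then $f_{\tilde a}$ is balanced by Lemma~\ref{lem:balance}, and it satisfies (N2) by \eqref{eq:edge}.

(ii) Let the equivalence take $M_{f_a}$ to $M_{f_{\tilde a}}$, with leaf map $g$. By \eqref{eq:factor}, $g\cdot f_a=f_{\tilde a}\circ R$ is balanced, so $g$ is conformal. Lemma~\ref{lem:unfold}(ii) gives $\tilde a=a[g\cdot f_a]$. If $f_a$ is exceptional, Lemma~\ref{lem:tensor} gives $\tilde a=a=0$. Otherwise $E$ and $\widetilde E$ are monomials, and they are equal by \eqref{eq:edge}. The uniqueness in Lemma~\ref{lem:edge} shows that $\chi$ is the identity. So $g$ is the identity and $\tilde a=a$.

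(iii) Let $(c,L)$ be the initial value of $\widehat F$. By \eqref{eq:period}, the equation $f(T_0(t))=(c/\bar c)f(t)$ has a formal solution with linear part $L$. By Artin's theorem it has a convergent one. Take $g=(cz,\bar c\zeta)$ and $R=(x,T_0(t))$ in \eqref{eq:factor}. We get a biholomorphic map with initial value $(c,L)$ from $M_h$ to some $M_{h_1}$ with $h_1(0,t)=f(t)$. Following it by the map in (i), we get a biholomorphic $F$ from $M_h$ to a convergent normal form. The map $\widehat F\circ F^{-1}$ is special, and (ii) applies.

(iv) Suppose $F_1,F_2$ take $M_h$ to normal forms and have initial values $(c,L_1),(c,L_2)$. Then $L_2L_1^{-1}\in\Gamma$ by \eqref{eq:period}. If $L_2L_1^{-1}\in\Gamma^0$, we can make $F_2\circ F_1^{-1}$ special by composing it with an automorphism from Lemma~\ref{lem:finite}. The two normal forms then agree by (ii).
\end{proof}

This proves Theorem~\ref{thm:main}.

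\begin{example}
In $\C^4$ we take $f=t^{\mu+1}$, and the normal forms are
\[
h=t^{\mu+1}+a_\mu(x)t^{\mu-1}+\dots+a_2(x)t+a_1(x),
\]
subject to (N1) and (N2). By \eqref{eq:period}, an equivalence between two of them has initial value $(c,L)$ with $L^{\mu+1}=c/\bar c$. The dilation
\[
(u,v,s,t)\mapsto(cu,\bar cv,\bar c^2s,Lt)
\]
has this initial value and takes normal forms to normal forms. By Theorem~\ref{thm:nf}(ii), two normal forms are equivalent if and only if such a dilation relates them.
\end{example}

\section{Formal equivalences and automorphisms}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Write $M=M_h$ and $M'=M_{h'}$. Let $\widehat F$ be a formal equivalence with leaf map $\hat g$.

We first note that $M$ and $M'$ are biholomorphic. For $\mu=0$ this is Theorem~\ref{thm:model}. For $1\leq\mu<\infty$, put $M$ in normal form. By \eqref{eq:period} and Artin's theorem, a biholomorphic map gives $M'$ the same period germ, and Theorem~\ref{thm:nf}(iii) applies to $\widehat F^{-1}$. Finally, suppose $h=0$. Then $h'\circ R=\hat g\cdot0$ depends only on $x$, so $h'=\hat g\cdot0$. Thus $M'$ is the product of $\C^m$ and a submanifold of $\C^3$ that is formally equivalent to the quadric. In $\C^3$ we have $\mu=1$, a case already treated.

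If $\hat g$ converges, then \eqref{eq:equiv} is a holomorphic system for $F$. Artin's theorem and Proposition~\ref{prop:equiv} give the approximation.

By Theorem~\ref{thm:nf}(iii) and the first paragraph, in the remaining cases we may assume that $h=h'$ and that $h$ is $t_1$, an exceptional normal form, or $0$. In the last two cases $\hat g$ is conformal. Indeed, $\hat g_*$ satisfies $Y(x,h(x,t))=h(\widehat F(x,t))$. If $h=0$, this says $Y(x,0)=0$. If $h=f$ is exceptional, then $f\in(\partial f)$, so $\hat g\cdot f=f\circ R$ lies in the ideal of its $t$-derivatives. These vanish on $t=0$, so again $Y(x,0)=0$. By \eqref{eq:mobius}, $\hat g_{1,\zeta}=0$.

In the three cases, respectively, put
\[
\Theta_g=(X,Y,t_2,\dots,t_m),\qquad \Theta_g=(X,\Lambda^qt),\qquad \Theta_g=(X,t),
\]
evaluated at $y=h$ and with a fixed branch of $\log\Lambda$. Then $\Theta_g$ is an automorphism of $M_h$ with leaf map $g$, for every $g\in\sG$ in the first case and every conformal $g$ in the others. It converges if $g$ does, and each of its jets depends on a finite jet of $g$. We have $\widehat F=\Theta_{\hat g}\circ\widehat R$ with $\Psi_h\circ\widehat R=\Psi_h$. Replace $\hat g$ by a Taylor polynomial of high degree, and approximate $\widehat R$ by Artin's theorem.
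\end{proof}

The next corollary is the counterpart, in every dimension, of the statement on automorphisms in \cite[Theorem 1.4]{GL}.

\begin{cor}
Suppose that $1\leq\mu<\infty$ and that $M_h$ is a convergent normal form that is not exceptional. The leaf maps of its formal automorphisms converge, and the multiplier embeds the group they form in $\C^*$.
\end{cor}

\begin{proof}
Convergence is part of Theorem~\ref{thm:nf}(iii). Suppose an automorphism has leaf map $g$ and multiplier $1$. Some power of it has initial value in $\{1\}\times\Gamma^0$. By Lemma~\ref{lem:finite} and Theorem~\ref{thm:nf}(ii), $g$ has finite order. Being tangent to the identity, it is the identity.
\end{proof}

\section{Formal normal form for arbitrary Milnor number}

With no assumption on $\mu$, Proposition~\ref{prop:equiv} still yields a complete formal normal form. It is less explicit than the one above, and the argument is the general one for filtered group actions; compare Baider~\cite{Ba}. Give $t_i,u,v,s$ the weights $0,1,1,2$. List the nonconstant monomials $\nu_1,\nu_2,\dots$ by increasing degree and, within a degree, by nondecreasing weight. Write $h=\sum h_i\nu_i$.

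\begin{prop}\label{prop:formal}
There are real linear subspaces $V_i\subset\C$, depending only on $h_1,\dots,h_{i-1}$, such that each class of formal series $h$ under special formal equivalence contains exactly one series with $h_i\perp V_i$ for all $i$.
\end{prop}

\begin{proof}
Let $K$ be the group of formal maps $\kappa(x,y,t)=(g_*(x,y),T(x,y,t))$, where $g$ has multiplier $1$ and the linear part of $T-t$ depends only on $x$. It acts on the graphs $y=h(x,t)$. By Proposition~\ref{prop:equiv}, its orbits are the classes under special equivalence. The $N$-jets of its elements form a path-connected unipotent group $K^N$. Such a group is real algebraic, and all its algebraic subgroups are connected. Since the jets of $g$ can be read from \eqref{eq:mobius}, $K$ is the inverse limit of the $K^N$.

If $\kappa^{-1}=(X,Y,T)$, then $y=\kappa h$ is the solution of $Y-h(X,T)=0$. The $y$-derivative of the left side is $1$ at the origin. Also $\nu_i(X,T)$ is $\nu_i$ plus later monomials, whichever series vanishing at $0$ is substituted for $y$. So if $h'-h$ begins with $\lambda\nu_i$, then so does $\kappa h'-\kappa h$. Consequently $K$ acts on the first $i$ coefficients, and the stabilizer of $(h_1,\dots,h_{i-1})$ acts on $h_i$ by translations. These form a connected Lie subgroup $V_i$ of $\C$.

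If two series satisfying all the conditions lie in one orbit and agree before $\nu_i$, their $i$th coefficients differ by an element of $V_i\cap V_i^\perp=0$. This proves uniqueness.

For existence, let $C_i$ be the set of $\kappa$ such that $\kappa h$ satisfies the first $i$ conditions. By induction $C_i$ is nonempty and is a coset of the stabilizer of $(h_1,\dots,h_i)$. For fixed $N$, the images of the $C_i$ in $K^N$ are a decreasing sequence of cosets of connected Lie groups, so they stabilize. The stable image for $N+1$ maps onto the one for $N$. An element of their inverse limit lies in every $C_i$, because membership in $C_i$ depends on a finite jet.
\end{proof}

\section{Divergence for infinite Milnor number}

We prove Theorem~\ref{thm:div} by embedding the conjugacy problem for germs of one variable in the classification. Let $m\geq1$, and fix an integer $N\geq1$. Fix a polynomial $f_0(t')$ in $t'=(t_2,\dots,t_m)$, possibly zero, with $df_0(0)=0$ and $f_0(\lambda^qt')=\lambda f_0(t')$ for some positive weights $q$. For an invertible holomorphic germ $\theta\colon(\C,0)\to(\C,0)$ other than the identity, put
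\begin{gather*}
\ell_\theta(v,s)=s^N\bigl(\zeta_--\theta(\zeta_+)\bigr)\bigl(\zeta_+-\theta(\zeta_-)\bigr),\qquad \zeta_\pm=v\pm\sqrt s,\\
h_\theta=t_1\ell_\theta(v,s)+f_0(t').
\end{gather*}
By symmetry in $\zeta_\pm$, the function $\ell_\theta$ is holomorphic in $(v,s)$. The period germ of $M_{h_\theta}$ is $f_0$.

\begin{prop}\label{prop:dynamics}
If $\theta$ and $\tilde\theta$ are formally conjugate, then $M_{h_\theta}$ and $M_{h_{\tilde\theta}}$ are formally equivalent. They are biholomorphically equivalent if and only if $\tilde\theta$ is holomorphically conjugate to $\theta$ or to $\theta^{-1}$.
\end{prop}

\begin{proof}
Suppose $\psi\circ\theta=\tilde\theta\circ\psi$, with $\psi$ formal or convergent. Let $g=(\bar\psi,\psi)$. Then $g_*$ replaces $\zeta_\pm$ by $\psi(\zeta_\pm)$, and
\[
\psi(\zeta_\mp)-\tilde\theta(\psi(\zeta_\pm))=\psi(\zeta_\mp)-\psi(\theta(\zeta_\pm))
\]
is a unit times $\zeta_\mp-\theta(\zeta_\pm)$. The product of the two units is symmetric. Hence $\ell_{\tilde\theta}(V,S)=\epsilon(v,s)\ell_\theta(v,s)$ for a unit $\epsilon$. The same holds if $\psi$ conjugates $\theta^{-1}$ to $\tilde\theta$, since $\ell_{\theta^{-1}}$ is a unit times $\ell_\theta$. With $X$ and $\Lambda$ evaluated at $y=h_\theta$, put
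\[
F=\bigl(X,\ \Lambda t_1/\epsilon,\ \Lambda^qt'\bigr).
\]
This map is invertible and $h_{\tilde\theta}\circ F=\Lambda h_\theta$. So \eqref{eq:equiv} holds, and $F$ is an equivalence. It converges if $\psi$ does.

Conversely, let $F$ be a biholomorphic equivalence with leaf map $g$. By \eqref{eq:equiv}, $F$ takes the critical set $\{\partial_th_\theta=0\}$ of $\Psi_{h_\theta}$ to that of $\Psi_{h_{\tilde\theta}}$. The first set contains all points $(x,0)$ with $\ell_\theta=0$. On the second we have $\ell_{\tilde\theta}=0$ and, by Euler's identity, $h_{\tilde\theta}=0$. Therefore
\begin{equation}\label{eq:disc}
g_*\{y=\ell_\theta=0\}\subset\{y=\ell_{\tilde\theta}=0\}.
\end{equation}
In particular $Y=0$ on $\{s=y=0\}$. By \eqref{eq:mobius}, $g$ is conformal, say $g=(\bar\psi,\psi)$. Apply \eqref{eq:disc} to the points with $u=y=0$ and $(\zeta_+,\zeta_-)=(\tau,\theta(\tau))$. As functions of $\tau$,
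\[
(\psi\circ\theta-\psi)^{2N}\,(\psi\circ\theta-\tilde\theta\circ\psi)\,(\psi-\tilde\theta\circ\psi\circ\theta)=0 .
\]
The first factor is not identically zero, so one of the other two is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
Take
\[
\theta_0(\tau)=\frac{\tau}{1-\tau},\qquad\theta_1(\tau)=\tau+\tau^2+\tau^3 .
\]
The functions $h_{\theta_0}$ and $h_{\theta_1}$ are rational, so the two submanifolds are real-algebraic. It is classical that $\theta_0$ and $\theta_1$ are formally but not holomorphically conjugate. We recall the argument.

The two germs have the same 3-jet. For $k\geq3$, conjugation by $\tau+b\tau^k$ changes the coefficient of $\tau^{k+1}$ by $(k-2)b$ and keeps the lower ones. So they are formally conjugate.

Suppose $\psi\circ\theta_0=\theta_1\circ\psi$ with $\psi$ holomorphic and invertible. The function $\Xi(p)=\psi(-1/p)$ is holomorphic and bounded on some region $|p|>p_0$, and $\Xi(p+1)=\theta_1(\Xi(p))$ for large $|p|$. Applying the $k$th iterate of $\theta_1$ to $\Xi(p-k)$, for $k$ large, defines an entire function of $p$. It agrees with $\Xi$ on a left half-plane, and hence on $|p|>p_0$. By Liouville's theorem it is constant, a contradiction. As $\theta_0^{-1}(\tau)=-\theta_0(-\tau)$, the germ $\theta_1$ is not holomorphically conjugate to $\theta_0^{-1}$ either.

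Proposition~\ref{prop:dynamics} now gives the first statement. By the theorem of \'Ecalle~\cite{Ec} and Voronin~\cite{Vo}, the formal conjugacy class of $\theta_0$ contains a continuum of holomorphic conjugacy classes, which gives the second. For the last statement take $f_0=t_2^2+\dots+t_m^2$, or take $f_0=0$ and $N$ large.
\end{proof}

\end{document}
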